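\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{$C_0$-semigroups for one-dimensional hyperbolic systems with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jacob, Morris and Zwart gave a matrix test for $C_0$-semigroup generation by hyperbolic systems on an interval, assuming a continuously differentiable diagonalization. We prove that on $L^2$ the test needs neither a regular diagonalization nor any regularity in the interior, and we find exactly the Besov classes of continuous coefficients in which it is valid. On every $L^p$, $1\le p<\infty$, it is valid if the eigenvectors have bounded variation, and for $p=1$ we prove a partial converse. We also determine the boundary conditions that give a generator on $L^2$ for every Hamiltonian density.
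\end{abstract}

\section{Introduction and main results}

This paper is about port-Hamiltonian systems
\begin{align*}
\frac{\partial x}{\partial t}(\zeta,t)&=\Big(P_1\frac{\partial}{\partial\zeta}+P_0\Big)(\cH(\zeta)x(\zeta,t)),\qquad \zeta\in[0,1],\ t\ge0,\\
0&=W_1(\cH x)(1,t)+W_0(\cH x)(0,t).
\end{align*}
All matrices are complex and of size $n\times n$. The matrix $P_1$ is Hermitian and invertible, and the density $\cH$ is positive definite with $\cH,\cH^{-1}\in L^\infty$. Put $\tilde W_B=[W_1\ \,W_0]$; nothing is assumed about its rank. On $X_p=L^p(0,1;\C^n)$, $1\le p<\infty$, let
\[
Au=P_1u'+P_0u,\qquad D(A)=\{u\in W^{1,p}(0,1;\C^n)\mid W_1u(1)+W_0u(0)=0\}.
\]
We ask when $A\cH$, with domain $\cH^{-1}D(A)$, generates a $C_0$-semigroup.

Dissipative boundary conditions need no regularity of $\cH$. By \cite[Theorem 1.1]{JMZ}, $A\cH$ generates a contraction semigroup on $(X_2,\langle\cdot,\cH\cdot\rangle)$ if and only if $\operatorname{Re}P_0\le0$ and
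\begin{equation}\label{diss}
a^*P_1a\le b^*P_1b\qquad\text{for all }(a,b)\in\ker\tilde W_B.
\end{equation}
For other boundary conditions, write
\begin{equation}\label{diag}
P_1\cH(\zeta)=S(\zeta)^{-1}\diag(\Lambda(\zeta),\Theta(\zeta))\,S(\zeta),
\end{equation}
where $\Lambda>0$ and $\Theta<0$ are diagonal, of sizes $n_1$ and $n_2$. Let $Z^\pm(\zeta)$ be the positive and negative spectral subspaces of $P_1\cH(\zeta)$, let $E^\pm=\cH Z^\pm$, and let $\Pi(\zeta)$ be the projection onto $E^+(\zeta)$ along $E^-(\zeta)$. Jacob, Morris and Zwart \cite[Theorem 1.5]{JMZ} proved that if $S,\Lambda,\Theta$ are $C^1$ and $\tilde W_B$ has rank $n$, then generation on $X_p$ is equivalent to
\begin{equation}\label{T}
W_1E^+(1)\oplus W_0E^-(0)=\C^n.\tag{T}
\end{equation}

Below, regularity assumptions refer to a suitable representative. By $\Pi(0)$ and $\Pi(1)$ we mean one-sided limits, and $E^+(j)$, $E^-(j)$ are the range and kernel of $\Pi(j)$ for $j=0,1$. We write $\Delta_h^2\cH(\zeta)=\cH(\zeta+2h)-2\cH(\zeta+h)+\cH(\zeta)$.

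\begin{definition}
The density $\cH$ is \emph{tame at $0$} if $\Pi$ has bounded variation near $0$, or if $\cH$ has a limit at $0$ and
\begin{equation}\label{zyg}
\lim_{\delta\downarrow0}\ \limsup_{h\downarrow0}\ \frac1h\int_0^\delta|\Delta_h^2\cH(\zeta)|\,d\zeta=0.
\end{equation}
It is \emph{tame at $1$} if $\cH(1-\cdot)$ is tame at $0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $1\le p<\infty$, and assume one of the following:
\begin{enumerate}
\item[(a)] $p=2$ and $\cH$ is tame at both endpoints;
\item[(b)] $S$ in \eqref{diag} can be chosen of bounded variation with $S^{-1}$ bounded.
\end{enumerate}
Then $A\cH$ generates a $C_0$-semigroup on $X_p$ if and only if \eqref{T} holds. For the necessity of \eqref{T} it is enough, for every $p$, that $\Pi$ has limits at both endpoints.
\end{theorem}

In (a) the density is merely measurable away from the endpoints, and in (b) the eigenvalues are merely measurable. In both cases eigenvalues may cross.

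\begin{corollary}\label{besov}
\begin{enumerate}
\item If $\cH$ has bounded variation, then generation on $X_2$ is equivalent to \eqref{T}.
\item Let $P_1$ be indefinite, $\alpha>0$ and $1\le q,r\le\infty$. Generation on $X_2$ is equivalent to \eqref{T} for all $\tilde W_B$ and all $\cH\in C[0,1]$ in the Besov space $B^\alpha_{q,r}(0,1)$ if and only if $\alpha>1$, or $\alpha=1$ and $(q,r)\ne(1,\infty)$.
\end{enumerate}
\end{corollary}

Since \eqref{T} involves only endpoint values, one would like it to hold for all continuous densities. The next theorem shows that this fails for every modulus of continuity weaker than Lipschitz, and it identifies the boundary conditions that survive.

\begin{theorem}\label{univ}
Let $H_0,H_1$ be positive definite matrices, and let $\theta>0$ be nondecreasing on $(0,1]$ with $\theta(h)\to0$ and $\theta(h)/h\to\infty$ as $h\to0$. There is a density $\cH_*$, smooth on $(0,1)$, with
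\begin{equation}\label{mod}
\cH_*(0)=H_0,\quad \cH_*(1)=H_1,\quad |\cH_*(\zeta)-\cH_*(\eta)|\le C\theta(|\zeta-\eta|),
\end{equation}
such that for every $\tilde W_B$ the following are equivalent:
\begin{enumerate}
\item $A\cH$ generates a $C_0$-semigroup on $X_2$ for every density $\cH$;
\item $A\cH_*$ generates a $C_0$-semigroup on $X_p$ for some $p$;
\item there is $\lambda>0$ with $a^*P_1a\le\lambda\, b^*P_1b$ for all $(a,b)\in\ker\tilde W_B$.
\end{enumerate}
\end{theorem}

For $p\ne2$, smoothness of $\cH$ cannot replace assumption (b). For $p=1$ that assumption is close to necessary.

\begin{theorem}\label{lp}
\begin{enumerate}
\item If $\max(n_1,n_2)\ge2$, there is a density $\cH\in C^\infty[0,1]$ such that $A\cH$ is not a generator on $X_p$ for any $p\ne2$ and any $\tilde W_B$.
\item Let $\cH\in C^\alpha[0,1]$, $\frac12<\alpha<1$, and let $P_1\cH(\zeta)$ have simple eigenvalues for all $\zeta\in[0,1]$. If $A\cH$ is a generator on $X_1$ for some $\tilde W_B$, then the eigenprojections of $P_1\cH$ have bounded variation on every compact subinterval of $(0,1)$.
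\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The theorem in \cite{JMZ} builds on \cite{ZGMV}; see also \cite{E}. It was extended to the half-line in \cite{JW}, and non-compact graphs and non-local boundary conditions are treated in \cite{EK}. The method of \cite{JMZ} treats $S'$ as a bounded perturbation, and so reaches at most Lipschitz $S$. We know of no earlier proof of the test beyond that class. For the different question of exponential stability under \eqref{diss}, all regularity assumptions were recently removed in \cite{KW}.
\item Integral Zygmund conditions, and the use of a corrector to exploit them, are due to Tarama \cite{Ta}. They were applied to observability in \cite{FZ} and to Cauchy problems with constant multiplicities in \cite{CDFM}. Here we only have to separate the positive from the negative spectrum, so multiplicities play no role.
\item Several other ideas are borrowed. The last step in case (a) is the feedback argument of Weiss \cite{W}. Case (b) uses the classical expansion in multiple reflections, see e.g.\ \cite{GKL}. Resonant layers accumulating at a point appear in \cite{CZ}. Theorem \ref{lp}.1 is in the spirit of Brenner \cite{Br}. Theorem \ref{lp}.2 is an analogue of Baxter's theorem \cite{Ba}, proved with a factorization of Beals--Coifman type \cite{BC}.
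\item We do not characterize generation for each individual density that is not tame. We also leave open the optimal assumption for $1<p<\infty$, $p\ne2$, and whether Theorem \ref{lp}.2 holds up to the endpoints.
\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{main}, \ref{univ} and \ref{lp} and Corollary \ref{besov}}

Since $P_0\cH$ is bounded, we may take $P_0=0$. Write $P_1=Q^*JQ$ with $J=\diag(I_{n_1},-I_{n_2})$. We use $u=Q\cH x$ as the state and rename $Q\cH Q^*$ and $W_jQ^{-1}$ as $\cH$ and $W_j$. This preserves all assumptions and conclusions. So it suffices to take $P_1=J$ and to study
\[
Lu=B^{-1}u',\qquad B=J\cH^{-1},\qquad D(L)=\{u\in W^{1,p}\mid \tilde W_B\gamma u=0\},
\]
where $\gamma u=(u(1),u(0))$. Put $[a]=a^*Ja$. The matrix $B$ is self-adjoint for the inner product given by $\cH^{-1}$, and $E^\pm$ are its positive and negative spectral subspaces. Hence $E^+$ and $E^-$ are orthogonal for both $\cH^{-1}$ and $J$, and uniformly in $\zeta$
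\begin{equation}\label{def}
\pm[a]\ge c|a|^2,\qquad a\in E^\pm(\zeta).
\end{equation}
The $J$-orthogonality and \eqref{def} pass to the endpoint limits. Condition \eqref{T} says that $\tilde W_B$ is injective on the $n$-dimensional space $\mathcal E=E^+(1)\times E^-(0)$.

Throughout, $\sigma=\operatorname{Re}s$. Let $\Phi_s(\zeta,\eta)$ be the fundamental matrix of
\begin{equation}\label{ode}
u'=sBu
\end{equation}
with $\Phi_s(\eta,\eta)=I$. Solutions satisfy $[u]'=2\sigma u^*\cH^{-1}u$. Split vectors as $a=(a_+,a_-)$ according to $J$, and put $\gamma_{\rm in}u=(u_+(1),u_-(0))$, $\gamma_{\rm out}u=(u_+(0),u_-(1))$ and $\|u\|^2=\int_0^1u^*\cH^{-1}u$. Then
\begin{equation}\label{energy}
2\sigma\|u\|^2=|\gamma_{\rm in}u|^2-|\gamma_{\rm out}u|^2.
\end{equation}
So for $\sigma>0$ and $v\in\C^n$ there is exactly one solution $U_sv$ of \eqref{ode} with $\gamma_{\rm in}U_sv=v$. The matrix $K(s)=\tilde W_B\gamma U_s$ is bounded and holomorphic for $\sigma>0$. If it is invertible, then $s$ is in the resolvent set of $L$, by variation of constants.

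If $L$ is a generator on $X_p$, the Hille--Yosida theorem gives, for large $\sigma$,
\begin{equation}\label{HY}
\sigma\|w\|_p\le C\|(s-L)w\|_p,\qquad w\in D(L).
\end{equation}
Conversely, $L$ is a generator if $(\sigma-L)^{-1}$ is, for large real $\sigma$, the Laplace transform of a strongly continuous, exponentially bounded family of operators on $[0,\infty)$ \cite[Theorem 3.1.7]{ABHN}.

The proof of Theorem \ref{main} rests on the following proposition.

\begin{proposition}\label{trace}
Assume that $\Pi$ has limits at both endpoints. Let $\kappa(s)$ be the supremum of $|\Pi(0)u(0)|+|(I-\Pi(1))u(1)|$ over all solutions of \eqref{ode} with $|\gamma u|=1$. Then $\kappa(s)\to0$ as $s\to+\infty$ along the real axis. If $\cH$ is tame at both endpoints, then $\kappa(s)\to0$ as $\sigma\to\infty$, uniformly in $\operatorname{Im}s$.
\end{proposition}

\pf{Proposition \ref{trace}}
By the symmetry $\zeta\mapsto1-\zeta$, $J\mapsto-J$, it suffices to estimate $\Pi(0)u(0)$. By \eqref{energy}, $\sigma\|u\|^2\le1$. Since $[u]$ is monotone, $|[u]|\le1$, and \eqref{def} gives
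\begin{equation}\label{cone}
|u|^2\le C(1+|\Pi(0)u|^2)\quad\text{on }[0,1].
\end{equation}
Let $\eps>0$ be small; constants will not depend on it. We claim that there is $\delta>0$ such that for large $\sigma$ there is a matrix function $P$ of bounded variation on $[0,\delta]$ which, with $\nu=dP-s(BP-PB)\,d\zeta$, satisfies
\begin{equation}\label{claim}
|P-\Pi(0)|\le C\eps,\qquad \int_{[0,\eta]}|u|^2\,d|\nu|\le C\eps\big(1+\max_{[0,\eta]}|u|^2\big)\quad(0<\eta\le\delta).
\end{equation}

Assume this. For large $\sigma$ there is $\eta\in(0,\delta)$ with $|u(\eta)|^2\le\eps$. Put $m=\max_{[0,\eta]}|u|^2$ and $z=Pu$. Then $dz=sBz\,d\zeta+\nu u$, and so $d[z]\ge-C|u|^2d|\nu|$. For $\zeta\le\eta$ it follows that
\[
c|\Pi(0)u(\zeta)|^2\le[z(\zeta)]+C\eps m\le[z(\eta)]+C\eps(1+m)\le C\eps(1+m).
\]
With \eqref{cone} this gives $m\le C$, and then $|\Pi(0)u(0)|^2\le C\eps$, as required.

It remains to prove \eqref{claim}. For real $s$, take $P=\Pi(0)$ and $\delta$ so small that $|\Pi-\Pi(0)|\le\eps$ on $[0,\delta]$. As $B$ commutes with $\Pi$, the integral is at most $C\eps\sigma\|u\|^2\le C\eps$. If $\Pi$ has bounded variation near $0$, take for $P$ its right-continuous version. Then $\nu=dP$ has mass at most $\eps$ for small $\delta$.

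Finally assume \eqref{zyg}. Choose $\delta$ such that $|\cH-\cH(0)|\le\eps$ on $[0,2\delta]$ and $\int_0^\delta|\Delta_h^2\cH|\le\eps h$ for small $h$. Put $h=1/|s|$ and
\[
\cH_h(\zeta)=\int_0^1\!\!\int_0^1\big(2\cH(\zeta+(a+b)h)-\cH(\zeta+2(a+b)h)\big)\,da\,db.
\]
Then $\cH-\cH_h=\iint\Delta^2_{(a+b)h}\cH\,da\,db$ and $\cH_h''=2h^{-2}\Delta_h^2\cH-(2h)^{-2}\Delta_{2h}^2\cH$. With norms taken over $[0,\delta]$, each of
\begin{equation}\label{steklov}
\|\cH_h-\cH(0)\|_\infty,\quad h\|\cH_h'\|_\infty,\quad h^{-1}\|\cH-\cH_h\|_1,\quad h\|\cH_h''\|_1,\quad h\|\cH_h'\|_2^2
\end{equation}
is therefore at most $C\eps$. For the last one, write one factor as $(\cH_h-\cH(0))'$ and integrate by parts. Let $B_h=J\cH_h^{-1}$ and $R=(\xi-B_h)^{-1}$. Using a fixed contour that encloses exactly the positive eigenvalues of $B(0)$, define
\[
\Pi_h=\frac1{2\pi i}\oint R\,d\xi,\qquad N=\frac1{2\pi i}\oint RB_h'R^2\,d\xi,\qquad P=\Pi_h+s^{-1}N.
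\]
The commutator of $B_h$ with $RB_h'R^2$ is $RB_h'R-B_h'R^2$, and $\oint R^2d\xi=0$. Hence $B_hN-NB_h=\Pi_h'$, and $\nu$ has the density
\[
s^{-1}N'-s\big((B-B_h)P-P(B-B_h)\big).
\]
Since $|N|\le C|\cH_h'|$ and $|N'|\le C(|\cH_h''|+|\cH_h'|^2)$, the bounds on \eqref{steklov} give $|P-\Pi(0)|\le C\eps$ and $|\nu|([0,\delta])\le C\eps$.
\eop

We also need the algebra $\fM$ of Laplace transforms $\hat\mu(\sigma)=\int e^{-\sigma t}\mu(dt)$ of complex Radon measures on $\R$ that have support bounded below and satisfy $\int e^{-\sigma t}d|\mu|<\infty$ for large $\sigma$. A matrix belongs to $\fM$ if its entries do. Two standard facts will be used.
\begin{enumerate}
\item[(M1)] If $\hat\mu(\sigma)$ is bounded as $\sigma\to\infty$, then $\mu$ is carried by $[0,\infty)$ and $\hat\mu(\sigma)\to\mu(\{0\})$.
\item[(M2)] If $G\in\fM$ is a square matrix and $|\det G(\sigma)|\asymp e^{\sigma\tau}$ as $\sigma\to\infty$ for some $\tau\in\R$, then $G^{-1}\in\fM$.
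\end{enumerate}
For (M1), the transform of $\mu|_{(-\infty,0)}$ has exponential type and is bounded on the left half-plane and on the positive axis. It is constant by Phragm\'en--Lindel\"of, and it tends to $0$ at $-\infty$. For (M2), $e^{-\sigma\tau}\det G$ comes by (M1) from a measure on $[0,\infty)$ with a nonzero atom at $0$. A Neumann series inverts it, and Cramer's rule applies.

\pf{Theorem \ref{main}}

\step{Necessity}
Let $L$ be a generator and $z\in\mathcal E\cap\ker\tilde W_B$. By Proposition \ref{trace} the $n$-dimensional spaces $\gamma U_\sigma\C^n$ converge to $\mathcal E$. So there are solutions $u_\sigma$ of \eqref{ode} with $s=\sigma$ and $\gamma u_\sigma\to z$. Add to $u_\sigma$ a piecewise linear function of size $o(1)$ and slope $o(\sigma)$, supported within $1/\sigma$ of the endpoints, to obtain $w$ with $\gamma w=z$. Then $w\in D(L)$ and $\|(\sigma-L)w\|_p=o(\sigma^{1-1/p})$. By \eqref{HY}, $\sigma\|w\|_p+\|w'\|_p=o(\sigma^{1-1/p})$. Hence
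\[
|z|\le C\big(\sigma^{1/p}\|w\|_p+\sigma^{1/p-1}\|w'\|_p\big)\to0,
\]
and \eqref{T} holds.

From now on assume \eqref{T}. By Proposition \ref{trace}, $K(\sigma)^{-1}$ exists and is bounded for large real $\sigma$. In case (a) this is true on a half-plane $\sigma>\sigma_0>0$.

\step{Sufficiency in case (a)}
Let $L_0$ be the operator on $X_2$ with boundary condition $\gamma_{\rm in}u=0$. It satisfies \eqref{diss} and so is a generator. Thus for $f\in D(L_0)$ and $v\in C_c^\infty(0,\infty;\C^n)$ the problem $\dot u=B^{-1}u'$, $u|_{t=0}=f$, $\gamma_{\rm in}u=v$ has a classical solution, and
\begin{equation}\label{balance}
\|u(t)\|^2+\int_0^t|\gamma_{\rm out}u|^2=\|f\|^2+\int_0^t|v|^2.
\end{equation}
By density, every $f\in X_2$ and every $v$ with $e^{-\sigma_0t}v\in L^2$ give a continuous $u$ with $\|u(t)\|^2\le\|f\|^2+\int_0^t|v|^2$ and $\hat u(s)=(s-L_0)^{-1}f+U_s\hat v(s)$. Taking $v=0$ in \eqref{balance} shows that $s\mapsto\gamma(s-L_0)^{-1}f$ lies in the Hardy space $H^2$ of the right half-plane, with norm at most $C\|f\|$. Whenever $K(s)$ is invertible,
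\begin{equation}\label{res}
(s-L)^{-1}f=(s-L_0)^{-1}f-U_sK(s)^{-1}\tilde W_B\gamma(s-L_0)^{-1}f.
\end{equation}
By the Paley--Wiener theorem there is $v$ with $\hat v=-K^{-1}\tilde W_B\gamma(\cdot-L_0)^{-1}f$ and $\|e^{-\sigma_0t}v\|_2\le C\|f\|$. The corresponding $u$ is continuous, $\|u(t)\|\le Ce^{\sigma_0t}\|f\|$, and $\hat u(s)=(s-L)^{-1}f$. So $L$ is a generator.

\step{Sufficiency in case (b)}
After multiplying $S$ by a constant matrix we have $B=S^{-1}DS$, where $D=\diag(d_1,\dots,d_n)$ and $d_j>0$ exactly for $j\le n_1$. Take $S$ left-continuous on $(0,1]$ and continuous at $0$. The functions $\tau_j(\zeta)=\int_0^\zeta d_j$ are bi-Lipschitz. Put $\Omega_s(\zeta,\eta)=\diag(e^{s(\tau_j(\zeta)-\tau_j(\eta))})$. By the product rule, a solution of the resolvent equation $u'=sBu-Bf$ satisfies
\begin{equation}\label{volt}
(Su)(\zeta)=\Omega_s(\zeta,0)(Su)(0)-\int_0^\zeta\Omega_s(\zeta,\eta)(DSf)(\eta)\,d\eta+\int_{(0,\zeta)}\Omega_s(\zeta,\eta)\,dS(\eta)\,u(\eta).
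\end{equation}
Given $u(0)$, iteration yields the unique bounded Borel solution of \eqref{volt}, because the set $\eta_1<\dots<\eta_k$ has $|dS|^{\otimes k}$-measure at most $(\operatorname{Var}S)^k/k!$. For $f=0$, the $k$-th term is the transform of a measure on $[-\|D\|_\infty,\|D\|_\infty]$ of mass at most $C^{k+1}|u(0)|/k!$. Thus $\Phi:=\Phi_\sigma(1,0)\in\fM$.

We show next that
\begin{equation}\label{inv}
(W_1\Phi+W_0)^{-1}\in\fM.
\end{equation}
In block form, $W_1\Phi+W_0=K(\sigma)\left[\begin{smallmatrix}\Phi_{++}&\Phi_{+-}\\0&I\end{smallmatrix}\right]$. By (M2) it suffices to prove $|\det\Phi_{++}|\asymp e^{\sigma\tau}$, where $\tau=\int_0^1d$ and $d=d_1+\dots+d_{n_1}$. We may assume $n_1>0$.

The exterior power $\bigwedge^{n_1}\Phi_\sigma$ solves a system that is diagonalized by $\bigwedge^{n_1}S$ and whose largest eigenvalue is $\sigma d$. The same iteration, applied to this system, gives $|\det\Phi_{++}|\le Ce^{\sigma\tau}$.

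For the lower bound, let $\Psi(\zeta)$ consist of the first $n_1$ columns of $\Phi_\sigma(\zeta,0)$, and put $\Gamma=\Psi^*J\Psi$. Then $\Gamma(0)=I$ and $\Gamma'=2\sigma\Psi^*\cH^{-1}\Psi$. With $\Psi_+=\Pi\Psi$, the orthogonality of $E^+$ and $E^-$ gives
\[
0<\Gamma\le\Psi_+^*J\Psi_+,\qquad \Gamma'\ge2\sigma\Psi_+^*JB\Psi_+\ge0.
\]
In particular the columns of $\Psi_+$ form a basis of $E^+$, and
\[
(\log\det\Gamma)'\ge2\sigma\operatorname{tr}\big((\Psi_+^*J\Psi_+)^{-1}\Psi_+^*JB\Psi_+\big)=2\sigma\operatorname{tr}(B|_{E^+})=2\sigma d.
\]
Since $\Phi_{++}^*\Phi_{++}\ge\Gamma(1)$, we get $|\det\Phi_{++}|\ge e^{\sigma\tau}$. This proves \eqref{inv}.

We now pass to the time domain. Let $\mathcal Y$ be the space of functions $g$ with $e^{-\sigma_0t}g\in L^p(\R;\C^n)$, where $\sigma_0$ is so large that the measure in \eqref{inv} acts boundedly on $\mathcal Y$ by convolution. Let $\mathcal T(\zeta,\eta)$ replace each component $g_j$ by $g_j(\cdot+\tau_j(\zeta)-\tau_j(\eta))$. For $f\in X_p$, extend $\tilde f_j=(Sf)_j\circ\tau_j^{-1}$ by zero and put
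\[
F_j(\zeta)(t)=-\operatorname{sgn}(d_j)\,\mathbf 1_{\{t\operatorname{sgn}d_j<0\}}\,\tilde f_j(t+\tau_j(\zeta)).
\]
Then \eqref{volt} is the Laplace transform of the following equation for $u:[0,1]\to\mathcal Y$ with $u(0)=g$:
\begin{equation}\label{time}
S(\zeta)u(\zeta)=\mathcal T(\zeta,0)S(0)g+F(\zeta)+\int_{(0,\zeta)}\mathcal T(\zeta,\eta)\,dS(\eta)\,u(\eta).
\end{equation}
Iteration gives a solution with $\sup_\zeta\|u(\zeta)\|_{\mathcal Y}\le C(\|g\|_{\mathcal Y}+\|f\|_p)$. The total shift in each term is at most $\|D\|_\infty$. So if the support of $g$ is bounded below, the same holds for $u(\zeta)$, uniformly in $\zeta$. Let $u^0$ be the solution for $g=0$, and let $u$ be the solution for
\[
\hat g=-(W_1\Phi+W_0)^{-1}W_1\widehat{u^0(1)}.
\]
Then $\|g\|_{\mathcal Y}\le C\|f\|_p$ and $\hat u$ satisfies the boundary condition. Hence $\hat u(\sigma)=(\sigma-L)^{-1}f$ for large $\sigma$.

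For $y\in\mathcal Y$, the map $t\mapsto\mathbf 1_{(\eta,1)}\,y_j(t+\tau_j(\cdot)-\tau_j(\eta))$ is continuous into $L^p(0,1)$, with norm at most $Ce^{\sigma_0t}\|y\|_{\mathcal Y}$. Apply this to the right-hand side of \eqref{time}, using Minkowski's inequality and dominated convergence. It follows that a version of $t\mapsto u(\cdot)(t)\in X_p$ is continuous for $t\ne0$, has one-sided limits at $0$, and has norm at most $Ce^{\sigma_0t}\|f\|_p$.

For bounded $f$, \eqref{res} shows that $\hat u(\sigma)$ stays bounded in $X_2$ as $\sigma\to\infty$. Testing against bounded functions of $\zeta$ and using (M1), we find $u=0$ for $t<0$. By density this holds for all $f\in X_p$. So $L$ is a generator.
\eop

Theorem \ref{univ} and Corollary \ref{besov} use the same construction. Let $\mathfrak g$ be the real vector space of matrices $Y$ with $Y^*J+JY=0$. For such $Y$ we have $[e^Ya]=[a]$.

\begin{proposition}\label{layers}
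Let $(Y_{0,k},Y_{1,k})_{k\ge1}$ be a sequence in $\mathfrak g^2$. There is a density $\cH$, smooth on $(0,1)$ and satisfying \eqref{mod}, with the following property. If $L$ is a generator on some $X_p$, then there is $C$ such that
\begin{equation}\label{twist}
|e^{Y_1}a|+|e^{Y_0}b|\le C\big(|(I-\Pi(1))e^{Y_1}a|+|\Pi(0)e^{Y_0}b|\big)
\end{equation}
for all $(a,b)\in\ker\tilde W_B$ and all pairs $(Y_0,Y_1)$ that occur infinitely often in the sequence. If the sequence is constant, then $\cH\in B^1_{1,\infty}$.
\end{proposition}

\pf{Proposition \ref{layers}}
Let $M_0$ be smooth and positive definite on $[0,1]$, and equal to $H_j^{-1}$ for $|\zeta-j|\le1/4$, $j=0,1$. Put $B_j=JH_j^{-1}$. The group $e^{itB_j}$, $t\in\R$, is bounded and preserves $[\,\cdot\,]$. Fix a smooth real function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let
\[
\ell_0=1/8,\qquad \ell_k=\ell_{k-1}/(4k^2),\qquad \sigma_k=k/\ell_{k-1}.
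\]
For $\omega_k\ge1/\ell_k$ and $|\zeta-j|\le1/4$, define
\[
G_k(\zeta)=e^{i\omega_k(\zeta-j)B_j}\exp\big(\chi(|\zeta-j|/\ell_k)Y_{j,k}\big),\qquad M_k=J\big((i\omega_k)^{-1}G_k'G_k^{-1}-B_j\big),
\]
and put $M_k=0$ elsewhere. Since $G_k'G_k^{-1}\in\mathfrak g$, the matrix $M_k$ is Hermitian. It is supported in the layers $\ell_k\le|\zeta-j|\le2\ell_k$, which are disjoint for different $k$. Its derivatives satisfy
\begin{equation}\label{Mk}
|M_k^{(l)}|\le C_k\,\ell_k^{-1}\omega_k^{l-1},\qquad l=0,1,2,
\end{equation}
with $C_k=C(|Y_{0,k}|+|Y_{1,k}|)$. Also $\sup_h\min(h,1/\omega)/\theta(h)\to0$ as $\omega\to\infty$. Starting from $\omega_0=1$, we can therefore choose $\omega_k\ge2\omega_{k-1}$ so large that
\[
M_k\ge-\tfrac12M_0,\qquad |M_k|\le1/\omega_{k-1},\qquad |M_k(\zeta)-M_k(\eta)|\le2^{-k}\theta(|\zeta-\eta|).
\]
Then $\cH=(\sum_{k\ge0}M_k)^{-1}$ satisfies \eqref{mod}.

We have $\cH=M_0^{-1}+\sum_{k\ge1}\cH_k$ with $\cH_k=(M_0+M_k)^{-1}-M_0^{-1}$. For a constant sequence, \eqref{Mk} gives $\|\cH_k\|_1\le C/\omega_k$ and $\|\cH_k''\|_1\le C\omega_k$. Hence
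\[
\|\Delta_h^2\cH\|_1\le Ch^2+C\sum_k\min(\omega_k^{-1},h^2\omega_k)\le Ch,
\]
which means $\cH\in B^1_{1,\infty}$.

To prove \eqref{twist}, let $k\to\infty$ through the indices at which $(Y_0,Y_1)$ occurs. Take smooth, compactly supported functions $\psi_0$ on $[0,\infty)$ and $\psi_1$ on $(-\infty,0]$ with $\psi_0(0)=e^{Y_0}b$ and $\psi_1(0)=e^{Y_1}a$. Put $\phi_j=e^{-Y_j}\psi_j$, and let $w(\zeta)=G_k(\zeta)\phi_j(\sigma_k(\zeta-j))$ near $j$ and $w=0$ elsewhere. For large $k$, $w$ is supported where $|\zeta-j|<\ell_{k-1}$, and $\gamma w=(a,b)$. With $s=\sigma_k+i\omega_k$,
\[
B(s-L)w=i\omega_kJ\sum_{m>k}M_mw+\sigma_k(BG_k\phi_j-G_k\phi_j').
\]
On $|\zeta-j|\le2\ell_k$ this is $O(\sigma_k)$. As $\sigma_k\ell_k\to0$, its $L^p$-norm there is $o(\sigma_k^{1-1/p})$. On the rest of the support,
\[
w=e^{i\omega_k(\zeta-j)B_j}\psi_j,\qquad B(s-L)w=\sigma_ke^{i\omega_k(\zeta-j)B_j}(B_j\psi_j-\psi_j').
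\]
In the limit, \eqref{HY} gives $\sum_j\|\psi_j\|_p\le C\sum_j\|\psi_j'-B_j\psi_j\|_p$, with $C$ independent of $Y_j$ and $\psi_j$. By the Sobolev inequality the left-hand side may be replaced by $\sum_j|\psi_j(0)|$. By truncation the estimate extends to
\begin{align*}
\psi_0(r)&=\big(e^{rB_0}(I-\Pi(0))+e^{-r}\Pi(0)\big)e^{Y_0}b,\\
\psi_1(r)&=\big(e^{rB_1}\Pi(1)+e^{r}(I-\Pi(1))\big)e^{Y_1}a,
\end{align*}
and this yields \eqref{twist}.
\eop

\pf{Theorem \ref{univ}}
Let $\cH_*$ be the density of Proposition \ref{layers} for a sequence in which every element of a countable dense subset of $\mathfrak g^2$ occurs infinitely often. The implication $1\Rightarrow2$ is trivial. For $3\Rightarrow1$, the substitution $\tilde u=\lambda^{-\zeta/2}u$ turns $L$ into a bounded perturbation of an operator satisfying \eqref{diss}.

Assume 2. By continuity, \eqref{twist} holds for all $(Y_0,Y_1)\in\mathfrak g^2$. We claim that
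\begin{equation}\label{boost}
\inf_{Y\in\mathfrak g}|(I-\Pi(1))e^Ya|^2\le C\max(-[a],0),\qquad \inf_{Y\in\mathfrak g}|\Pi(0)e^Yb|^2\le C\max([b],0).
\end{equation}
If $J$ is definite, take $Y=0$. Otherwise write $a=\alpha_+v_++\alpha_-v_-$ with $\alpha_\pm\ge0$, $v_\pm\in E^\pm(1)$ and $[v_\pm]=\pm1$. Let $Y$ interchange $v_+$ and $v_-$ and vanish on their $J$-orthogonal complement. Then $Y\in\mathfrak g$, and the $v_-$-coordinate of $e^{tY}a$ is $\alpha_+\sinh t+\alpha_-\cosh t$. The infimum of its square is $\max(\alpha_-^2-\alpha_+^2,0)$. This proves the first bound in \eqref{boost}, and the second is symmetric.

Let $\mathcal C=\{([a],-[b])\mid(a,b)\in\ker\tilde W_B\}\subset\R^2$. By the Toeplitz--Hausdorff theorem it is a convex cone. By \eqref{twist}, \eqref{boost} and $|[a]|\le|e^Ya|^2$, every $(x,y)$ in its closure satisfies
\[
|x|+|y|\le C\big(\max(-x,0)+\max(-y,0)\big).
\]
So the closure misses the segment from $(1,0)$ to $(0,1)$. Strict separation gives $c_1,c_0>0$ with $c_1x+c_0y\le0$ on $\mathcal C$. This is 3, with $\lambda=c_0/c_1$.
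\eop

\pf{Corollary \ref{besov}}
Part 1 follows from Theorem \ref{main}(a), because $\Pi$ is a smooth function of $\cH$.

For Part 2, recall that $\cH\in B^1_{q,r}$ means $h^{-1}\sup_{t\le h}\|\Delta_t^2\cH\|_q\in L^r(dh/h)$. If $r<\infty$, this function tends to $0$ with $h$, which gives \eqref{zyg}. If $q>1$, H\"older's inequality gives $\int_0^\delta|\Delta_h^2\cH|\le C\delta^{1-1/q}h$, and again \eqref{zyg}. For $\alpha>1$ we have $B^\alpha_{q,r}\subset B^1_{1,1}$. In all these cases $\cH$ is tame at both endpoints.

For the other cases, take $v_\pm\in E^\pm(0)$ and $Y$ as in the previous proof. Apply Proposition \ref{layers} to the constant sequence $(Y,0)$ and $\theta(h)=h\log(e/h)$. The resulting density lies in $B^1_{1,\infty}$ and in every $B^\alpha_{q,r}$ with $\alpha<1$. The vector $b=e^{-Y}v_-$ is not in $E^-(0)$, so we can choose $\ker\tilde W_B$ to be a complement of $\mathcal E$ containing $(0,b)$. Then \eqref{T} holds and \eqref{twist} fails.
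\eop

\pf{Theorem \ref{lp}.1}
By reflection we may assume $n_1\ge2$. We work in the first two coordinates, where $J=I$, and take $\cH=I$ in the others. Choose disjoint open intervals $I_k\subset(0,1)$. Given a smooth Hermitian $V_k$ supported in the middle third of $I_k$, let $G_k(\zeta,\xi)$ solve $\partial_\zeta G_k=i\xi V_kG_k$ with $G_k=I$ on the right third. Let $m_k(\xi)$ be its value on the left third.

If $V_k$ is a sum of disjoint bumps times constant matrices, $m_k$ can be any finite product of factors $e^{i\xi N}$ with $N$ Hermitian. With $N_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $N_2=\left[\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right]$, we arrange that
\[
m_k(\xi)=\big(e^{i\xi N_1/k}e^{i\xi N_2/k}e^{-i\xi N_1/k}e^{-i\xi N_2/k}\big)^{k^2}.
\]
For real $\xi$ these matrices are unitary and converge to $\diag(e^{-2i\xi^2},e^{2i\xi^2})$. Choose $\eps_k>0$ with $\eps_k\|V_k\|_{C^k}\le2^{-k-1}$ and $\eps_k(k+\|V_k\|_1)<|I_k|/6$. Then $\cH=(I+\sum_k\eps_kV_k)^{-1}$ belongs to $C^\infty[0,1]$.

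Let $\phi\in C_c^\infty(\R;\C^2)$ be supported in $[-k,k]$, let $c_k$ be the midpoint of the right third of $I_k$, and let $t_k=2|I_k|/3$. The function
\[
u(\zeta,t)=\frac1{2\pi}\int_\R e^{i\xi(t+\zeta-c_k)/\eps_k}G_k(\zeta,\xi)(\mathcal F\phi)(\xi)\,d\xi
\]
solves $u'=B\dot u$ on $I_k$. In $\xi$, $G_k$ has exponential type at most $\|V_k\|_1$ and is unitary on $\R$. By the Paley--Wiener theorem, $u$ vanishes for $|t+\zeta-c_k|>\eps_k(k+\|V_k\|_1)$. So for $0\le t\le t_k$ it has compact support in $I_k$, and it is a classical solution for every boundary condition.

At times $0$ and $t_k$, $u$ equals $\phi$ and $\mathcal F^{-1}(m_k\mathcal F\phi)$, up to translations and the same dilation. If $L$ is a generator on $X_p$, it follows that $\|\mathcal F^{-1}(m_k\mathcal F\phi)\|_p\le C\|\phi\|_p$, with $C$ independent of $k$ and $\phi$. By Fatou's lemma, $e^{2i\xi^2}$ is then a Fourier multiplier on $L^p(\R)$. This is false for $p\ne2$ \cite[Lemma 1.4]{H}.
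\eop

\pf{Theorem \ref{lp}.2}
Order the eigenvalues of $B$ as $d_1>\dots>d_n$, and define $D$, $\tau_j$ and $\Omega_s$ as before. Let $V_0(\zeta)$ be a matrix of corresponding eigenvectors.

\step{Step 1: asymptotics} We show that for real $\sigma$ with $|\sigma|$ large,
\begin{equation}\label{asym}
\Phi_\sigma(\zeta,\eta)=F_\sigma(\zeta)\Omega_\sigma(\zeta,\eta)F_\sigma(\eta)^{-1},
\end{equation}
where $F_\sigma^{\pm1}$ are uniformly bounded and $F_\sigma^{-1}BF_\sigma\to D$ uniformly as $|\sigma|\to\infty$. In particular $F_\sigma(\zeta)^{-1}V_0(\zeta)$ is diagonal up to $o(1)$.

Mollifying $\cH$ at scale $1/|\sigma|$ gives $\tilde B$ with $\tilde B-B=O(|\sigma|^{-\alpha})$ and $\tilde B'=O(|\sigma|^{1-\alpha})$. Let $V$ be a smooth matrix of ordered eigenvectors of $\tilde B$ with $V^*JV=J$. By \eqref{def}, $V^{\pm1}$ are bounded. The diagonal of $V^{-1}V'$ is imaginary, and we remove it by adjusting the phases of the columns. The other entries are $O(|\sigma|^{1-\alpha})$. Since the eigenvalues are simple, the diagonal of $V^{-1}BV$ is $D+O(|\sigma|^{-2\alpha})$. So $w=V^{-1}u$ turns \eqref{ode} into
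\[
w'=(\sigma D+R)w,\qquad R=O(|\sigma|^{1-\alpha}),\quad R_{jj}=O(|\sigma|^{1-2\alpha}).
\]
For fixed $j$, we obtain a solution $w=e^{\sigma\tau_j}z$ from Levinson's equations
\[
z_i(\zeta)=\delta_{ij}+\int_{a_i}^\zeta e^{\sigma\int_\eta^\zeta(d_i-d_j)}(Rz)_i(\eta)\,d\eta,
\]
where $a_i\in\{0,1\}$ makes the exponent nonpositive. In the norm $\|z_j\|_\infty+|\sigma|^{1/2}\sum_{i\ne j}\|z_i\|_\infty$ the integral operator is $O(|\sigma|^{1/2-\alpha})$. So $z$ tends to the $j$-th unit vector, and \eqref{asym} holds with $F_\sigma=V(I+o(1))$.

\step{Step 2: the fundamental matrix comes from a measure}
By Theorem \ref{main}, \eqref{T} holds, so $K(\sigma)^{-1}$ is bounded for large $\sigma$. We have $((\sigma-L)^{-1}f)(\zeta)=\int_0^1g_\sigma(\zeta,\eta)(Bf)(\eta)\,d\eta$, where
\[
g_\sigma(\zeta,\eta)=\Phi_\sigma(\zeta,0)(W_1\Phi_\sigma(1,0)+W_0)^{-1}W_1\Phi_\sigma(1,\eta)-\mathbf 1_{\zeta>\eta}\Phi_\sigma(\zeta,\eta).
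\]
Fix $\eta\in(0,1)$ and $a\in\C^n$. Let $u_k$ be the orbit of $k\mathbf 1_{(\eta,\eta+1/k)}B^{-1}a$ under the semigroup on $X_1$. For some $\sigma_0$, the integrals $\iint e^{-\sigma_0t}|u_k|\,dt\,d\zeta$ are bounded. By Fatou's lemma, for almost every $\zeta$ the measures $e^{-\sigma_0t}u_k(\zeta,t)\,dt$ have a bounded subsequence. Passing to a weak$^*$ limit shows that $g_\sigma(\zeta,\eta)\in\fM$ for almost every $\zeta$.

Let $J_\pm=(I\pm J)/2$. Define $g^0(\zeta)=\pm F_\sigma(\zeta)\Omega_\sigma(\zeta,\eta)J_\pm F_\sigma(\eta)^{-1}$, with the upper sign for $\zeta<\eta$ and the lower sign for $\zeta>\eta$. It has the same jump as $g_\sigma(\cdot,\eta)$, and $\gamma g^0=O(e^{-c\sigma})$ with $c=c(\eta)>0$. By \eqref{ode} and \eqref{energy}, $\|U_\sigma v\|_\infty\le C|v|$. Hence
\[
g_\sigma(\cdot,\eta)-g^0=-U_\sigma K(\sigma)^{-1}\tilde W_B\gamma g^0=O(e^{-c\sigma}).
\]
For $\zeta_-<\eta<\zeta_+$, the matrix $G(\eta)=g_\sigma(\zeta_-,\eta)-g_\sigma(\zeta_+,\eta)$ therefore equals, up to $O(e^{-c\sigma})$,
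\[
\big(F_\sigma(\zeta_-)J_++F_\sigma(\zeta_+)J_-\big)\big(\Omega_\sigma(\zeta_-,\eta)J_++\Omega_\sigma(\zeta_+,\eta)J_-\big)F_\sigma(\eta)^{-1}.
\]
The first factor has a bounded inverse, since $E^+(\zeta_-)\cap E^-(\zeta_+)=\{0\}$ by \eqref{def}. So if $\zeta_\pm$ are close enough to $\eta$, then $|\det G(\eta)|\asymp e^{\sigma\tau}$ for some $\tau$.

Given $\eta'$ near $\eta$, choose such $\zeta_\pm$, with $\eta'$ between them, for which $G(\eta)$ and $G(\eta')$ lie in $\fM$. By (M2), $\Phi_\sigma(\eta,\eta')=G(\eta)^{-1}G(\eta')\in\fM$. The same holds for its inverse, as its determinant is an exponential. By connectedness, $\Phi_\sigma(\zeta,\eta)\in\fM$ for all $\zeta,\eta\in(0,1)$. Now $\Phi_s(\zeta,\eta)$ is entire of exponential type and bounded on a vertical line. By the Paley--Wiener--Schwartz theorem its measure has compact support, and represents $\Phi_s(\zeta,\eta)$ for all $s\in\C$.

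\step{Step 3: one-sided factors}
Fix $0<\zeta_-<\eta<\zeta_+<1$. Let $\iota_k$ consist of the first $k$ columns of $V_0(\zeta_-)$, and $\pi_k$ of the first $k$ rows of $V_0(\zeta_+)^{-1}$. By \eqref{asym}, as $\sigma\to+\infty$,
\[
\Phi_\sigma(\eta,\zeta_-)\iota_k=F_\sigma(\eta)\begin{bmatrix}I_k\\O(e^{-c\sigma})\end{bmatrix}R_1,\qquad
\pi_k\Phi_\sigma(\zeta_+,\eta)=R_2\begin{bmatrix}I_k&O(e^{-c\sigma})\end{bmatrix}F_\sigma(\eta)^{-1},
\]
where the determinants of the $k\times k$ matrices $R_1,R_2$ are comparable in modulus to exponentials of $\sigma$. By (M2),
\[
Q_k=\Phi_\sigma(\eta,\zeta_-)\iota_k\big(\pi_k\Phi_\sigma(\zeta_+,\zeta_-)\iota_k\big)^{-1}\pi_k\Phi_\sigma(\zeta_+,\eta)
\]
lies in $\fM$. It equals $F_\sigma(\eta)\diag(I_k,0)F_\sigma(\eta)^{-1}+O(e^{-c\sigma})$. Put $Q_0=0$, and let the $k$-th column of $\hat m_+$ be that of $(Q_k-Q_{k-1})V_0(\eta)$. Then
\begin{equation}\label{mplus}
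\hat m_+(\sigma)=F_\sigma(\eta)N_\sigma+O(e^{-c|\sigma|}),
\end{equation}
where $N_\sigma$ is the diagonal part of $F_\sigma(\eta)^{-1}V_0(\eta)$. Thus $\hat m_+(\sigma)\to V_0(\eta)$. By (M1), $m_+$ is carried by $[0,\infty)$ and has the atom $V_0(\eta)$ at $0$. Restricting $m_+$ to a short interval $[0,\eps]$ preserves \eqref{mplus}, with a smaller $c$, and brings $m_+$ as close to $V_0(\eta)\delta_0$ in total variation as we wish.

The measures of Step 2 have compact support. So the same argument, with time and the order of the eigenvalues reversed, gives a measure $m_-$ on $[-\eps,0]$ that is close to $V_0(\eta)\delta_0$ and satisfies \eqref{mplus} as $\sigma\to-\infty$.

For $\zeta$ near $\eta$, define compactly supported measures $m^\zeta_\pm$ by
\[
\hat m_\pm^\zeta(s)=\Phi_s(\zeta,\eta)\,\hat m_\pm(s)\,\Omega_s(\eta,\zeta).
\]
By \eqref{asym} and \eqref{mplus}, $\hat m^\zeta_\pm(\sigma)=F_\sigma(\zeta)N_\sigma+o(1)$ as $\sigma\to\pm\infty$. By (M1), $m_\pm^\zeta$ is carried by $\pm[0,\infty)$. Moreover, the atom $V_1(\zeta)=m_-^\zeta(\{0\})$ is invertible and diagonalizes $B(\zeta)$.

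\step{Step 4: bounded variation}
We use the norm $\|\rho\|=\max_i\sum_j|\rho_{ij}|(\R)$ on the convolution algebra of finite matrix measures. For small $\eps$ we have $m_+=m_-*(I\delta_0+\rho)$ with $\|\rho\|\le1/3$. Then $m_+^\zeta=m_-^\zeta*(I\delta_0+\rho^\zeta)$, where $\rho^\zeta_{ij}$ is $\rho_{ij}$ translated by $-\int_\eta^\zeta(d_i-d_j)$. Restricting this identity to $(-\infty,0)$ shows that $\mu^\zeta=V_1(\zeta)^{-1}m_-^\zeta$ satisfies
\[
\mu^\zeta=I\delta_0-\mathbf 1_{(-\infty,0)}(\mu^\zeta*\rho^\zeta).
\]
By iteration, the $(i,j)$ entry of $\mu^\zeta(\R)-I$ is
\[
\sum_{k\ge1}(-1)^k\sum_{\substack{i_1,\dots,i_k\\ i_k=j}}\int\prod_{l=1}^k\mathbf 1\Big\{t_1+\dots+t_l<\int_\eta^\zeta(d_i-d_{i_l})\Big\}\,\rho_{ii_1}(dt_1)\cdots\rho_{i_{k-1}i_k}(dt_k).
\]
Each indicator is monotone in $\zeta$, so their product is the indicator of an interval and has variation at most $2$. Hence every entry of $\mu^\zeta(\R)$ has variation at most $2\sum_{k\ge1}3^{-k}$, and $\|\mu^\zeta(\R)-I\|\le1/2$. Taking $s=0$ in the definition of $m_-^\zeta$ gives $V_1(\zeta)\mu^\zeta(\R)=m_-(\R)$, a constant invertible matrix. So $V_1$ and $V_1^{-1}$ have bounded variation near $\eta$, and so do the eigenprojections. Compactness completes the proof.
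\eop

\section{Examples}

The first two examples return to the vibrating string of \cite{JMZ}, and the third concerns coupled transport equations.

\begin{example}
Consider $\rho w_{tt}=(Tw_\zeta)_\zeta$, where $\rho$ and $T$ are measurable and lie between two positive constants. With $x=(\rho w_t,w_\zeta)$ we have $P_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\cH=\diag(1/\rho,T)$. The spaces $E^\pm$ are spanned by $(1,\pm\beta)$, where $\beta=\sqrt{\rho T}$ is the impedance. If $\beta$ has bounded variation, Theorem \ref{main}(b) shows that $A\cH$ is a generator on $X_p$ exactly when
\[
W_1\begin{bmatrix}1\\ \beta(1)\end{bmatrix}\quad\text{and}\quad W_0\begin{bmatrix}1\\-\beta(0)\end{bmatrix}
\]
are linearly independent. The functions $\rho$ and $T$ themselves may be discontinuous everywhere.

Now let $\rho=T=\exp\sum_{k\ge1}2^{-k}\cos(2^k\zeta)$. This function lies in the Zygmund class $B^1_{\infty,\infty}$. It is nowhere differentiable, so its variation is infinite on every interval. By Corollary \ref{besov} the same test decides generation on $X_2$. By Theorem \ref{lp}.2 no boundary condition gives a generator on $X_1$.
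\end{example}

\begin{example}
Impose on the string the conditions $w_t(1,t)=0$ and $(Tw_\zeta)(0,t)=k\,w_t(0,t)$ with $k\in\C$. For a tame density, $A\cH$ is a generator on $X_2$ if and only if $k\ne-\beta(0)$. On $\ker\tilde W_B$ we have $a^*P_1a=0$ and $b^*P_1b=2\operatorname{Re}k\,|b_1|^2$. Let $\cH_*$ be the density of Theorem \ref{univ} with the same endpoint values and $\theta(h)=h\log(e/h)$; it need not be diagonal. Then $A\cH_*$ is a generator on $X_2$ if and only if $\operatorname{Re}k\ge0$. Thus, between Lipschitz and log-Lipschitz densities, the set of excluded $k$ can grow from one point to an open half-plane.
\end{example}

\begin{example}
Let $P_1$ be positive definite. Then $\Pi=I$, so every density is tame, and $A\cH$ is a generator on $X_2$ if and only if $W_1$ is invertible. If $n\ge2$, $W_1$ is invertible and $\cH$ is the smooth density of Theorem \ref{lp}.1, then $A\cH$ is a generator on $X_2$ and on no other $X_p$. So the independence of $p$ noted in \cite[Remark 1.6]{JMZ} holds under assumption (b), but not for all smooth densities.
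\end{example}

\end{document}
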